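\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Expl}[Thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\oR}{\overline{\mathsf{R}}}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\vep}{\varepsilon}
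\newcommand{\vph}{\varphi}
\newcommand{\Ome}{\Omega}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Cok}{\operatorname{Coker}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\sub}{\operatorname{sub}}
\newcommand{\fac}{\operatorname{fac}}
\newcommand{\inn}{\operatorname{in}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\spe}{\operatorname{sp}}
\newcommand{\Eu}{\operatorname{Eu}}
\newcommand{\Ch}{\operatorname{CC}}
\newcommand{\bil}[1]{\langle #1\rangle}

\begin{document}


\title[An integral construction of $U(\fn)$]{An integral geometric construction of $U(\fn)$ for all symmetrizable Kac-Moody algebras}
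\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geiss, Leclerc and Schröer conjectured that the generalized composition algebra of $H_\CC(C,D,\Ome)$ is the enveloping algebra $U(\fn(C))$. Fei recently proved this with rational coefficients. We prove it over the integers, and hence over every commutative ring. We allow any orientation, and any bimodules over truncated polynomial rings which are free on both sides; no other local algebras are possible at the vertices. The proof uses characteristic cycles and yields a basis of the Kostant form. We also prove the conjectured Caldero-Chapoton formula for rigid locally free $H_\CC(C,D,\Ome)$-modules in all acyclic types.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\numberwithin{equation}{section}
\tableofcontents

\parskip2mm

\section{Introduction}
\subsection{Context and main results}
Let $C=(c_{ij})_{i,j\in I}$ be a symmetrizable generalized Cartan matrix, and let $\fn$ be the positive part of its Kac-Moody algebra. The algebra $U(\fn)$ is generated by elements $e_i$ subject to the Serre relations. Its \emph{Kostant form} $U_\ZZ(\fn)$ is the subring generated by the divided powers $e_i^{(p)}=e_i^p/p!$.

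An \emph{orientation} $\Ome\subset I\times I$ consists of exactly one of $(i,j)$, $(j,i)$ for each pair of vertices with $c_{ij}<0$. We view $(i,j)\in\Ome$ as an arrow $j\to i$, and we allow oriented cycles. A \emph{modulation} of $(C,\Ome)$ consists of finite-dimensional local $\CC$-algebras $H_i$ and, for $(i,j)\in\Ome$, of an $H_i$-$H_j$-bimodule ${}_iH_j$ which is free of rank $-c_{ij}$ over $H_i$ and free of rank $-c_{ji}$ over $H_j$; compare~\cite{Kue}. Let $H$ be the tensor algebra of $\bigoplus {}_iH_j$ over $\prod H_i$. An $H$-module $M$ is \emph{locally free} if each $M_i$ is free over $H_i$, and $E_i$ denotes $H_i$, viewed as an $H$-module concentrated at $i$.

The main examples are the algebras $H_\CC(C,D,\Ome)$ of Geiss, Leclerc and Schröer~\cite{GLS1}, which we call \emph{GLS algebras}. Here $\Ome$ is acyclic, $D=\operatorname{diag}(c_i)$ is a symmetrizer, and
\[
H_i=\CC[\vep_i]/(\vep_i^{c_i}),\qquad
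{}_iH_j=\bigl(H_i\otimes_\CC H_j/(\vep_i^{f_{ji}}\otimes 1-1\otimes\vep_j^{f_{ij}})\bigr)^{g_{ij}},
\]
with $g_{ij}=\gcd(|c_{ij}|,|c_{ji}|)$ and $f_{ij}=|c_{ij}|/g_{ij}$. There are many other modulations with the same $H_i$. For example, one can twist the summands of ${}_iH_j$ by automorphisms of $H_i$, or use the bimodules $H_i\otimes_\CC H_j$.

Let $\theta_i^{(p)}$ be the characteristic function of $E_i^p$, and $\theta_i=\theta_i^{(1)}$. For a commutative ring $\Bbbk$, let $\cM_\Bbbk(H)$ be the convolution algebra of $\Bbbk$-valued constructible functions generated by the $\theta_i^{(p)}$. Thus $\cM(H)=\cM_\CC(H)$ is the generalized composition algebra.

For a GLS algebra, $e_i\mapsto\theta_i$ defines a surjection $\pi_H\colon U(\fn)\to\cM(H)$ by~\cite{GLS3}, where it is conjectured to be bijective. For path algebras this goes back to Schofield~\cite{Sc} and Lusztig~\cite{Lu1}. It was proved for finite type in~\cite{GLS3}, and for type $\widetilde{\mathsf C}_n$ with minimal symmetrizer by Castillo Gómez and Geiss~\cite{CG}. Recently Fei~\cite[Thm.~D]{Fei1} proved the conjecture for all GLS algebras, with rational coefficients. Our first result lifts the restrictions on the coefficients, on the orientation and on the bimodules, and determines which local algebras can occur.

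\begin{Thm}\label{thm:main}
Let $H$ be the tensor algebra of a modulation of $(C,\Ome)$.
\begin{itemize}
\item[(a)] Suppose that every $H_i$ is a truncated polynomial ring $\CC[\vep_i]/(\vep_i^{c_i})$. Then $e_i\mapsto\theta_i$ defines an isomorphism $\pi_H\colon U(\fn)\to\cM(H)$, which maps $U_\ZZ(\fn)$ onto the ring of all integer-valued functions in $\cM(H)$. For each commutative ring $\Bbbk$ it induces an isomorphism
\[
\Bbbk\otimes_\ZZ U_\ZZ(\fn)\cong\cM_\Bbbk(H).
\]
\item[(b)] If $H_i$ is not a truncated polynomial ring for some non-isolated vertex $i$, then the functions $(\theta_j)_{j\in I}$ do not satisfy the Serre relations.
\end{itemize}
\end{Thm}

The integral statement is not a formal consequence of the rational one, even for GLS algebras. It says that an element of $U_\ZZ(\fn)$ is divisible by a prime as soon as all its values on locally free modules are. We obtain it from a basis of $U_\ZZ(\fn)$, see Theorem~\ref{thm:basis}. Our proof does not use the earlier cases of the conjecture.

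In finite type, the isomorphism $\pi_H$ was used in~\cite{GLS5} to express cluster variables in terms of rigid modules. Let $H$ be a GLS algebra. Define $B=(b_{ij})$ by $b_{ij}=-c_{ij}$ and $b_{ji}=c_{ji}$ for $(i,j)\in\Ome$, all other entries being zero. Let $\cA(B)$ be its cluster algebra, with initial variables $u_i$ and principal coefficients $y_i$. For a locally free module $M$ with rank vector $\br$, let $\Gr_\be(M)$ be the variety of locally free submodules with rank vector $\be$, and put
\begin{equation}\label{eq:X}
X_M=\sum_{\be\in\NN^I}\chi(\Gr_\be(M))\,y^\be\prod_{i\in I}
u_i^{-r_i+\sum_j([b_{ij}]_+e_j+[-b_{ij}]_+(r_j-e_j))}.
\end{equation}

\begin{Thm}\label{thm:cluster}
For every GLS algebra $H=H_\CC(C,D,\Ome)$, the map $M\mapsto X_M$ is a bijection from the isomorphism classes of indecomposable rigid locally free $H$-modules to the non-initial cluster variables of $\cA(B)$.
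\end{Thm}

This formula was proposed in~\cite{GLS5} and proved there for finite type. It was proved for rank two by Mou~\cite{Mou} and for affine type by Mou and Su~\cite{MS}. Fei~\cite{Fei2} has developed cluster characters in which traces of monodromy replace the Euler characteristics. We are not aware of an earlier proof of Theorem~\ref{thm:cluster} in general.

\subsection{Outline of the proof}
The locally free modules of rank $\br$ are parametrized by a vector space $\sR_\Ome(\br)$. In Section~\ref{sec:crystal} we construct a set $\cB(\br)$ of Lagrangian subvarieties of its cotangent bundle, and show that it has $\dim U(\fn)_\br$ elements. This adapts to arbitrary bimodules the arguments of Kashiwara and Saito~\cite{KSa}, Nandakumar and Tingley~\cite{NT} and~\cite{GLS4}. For GLS algebras, $\cB(\br)$ is the set of maximal components from~\cite{GLS4}, which Hoskins, Jackson and Vernet~\cite{HJV} showed to be Lagrangian.

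We then record the multiplicities of the $Z\in\cB(\br)$ in the characteristic cycle of $\pi_H(u)$, and prove that this gives an isomorphism $U_\ZZ(\fn)_\br\to\ZZ^{\cB(\br)}$. For path algebras the method goes back to~\cite{Lu1,KSa}, and the integral isomorphism can be found in Hennecart's paper~\cite{Hen}. In our situation the flag varieties are not projective, and the characteristic cycles do have components outside $\cB(\br)$, see Example~\ref{expl:extra}. The point is that, after a Fourier transform, the multiplicities we need can be computed on an open set on which convolution is given by a closed embedding.

In~\cite{GLS4} it was proposed to construct a basis from generic values of functions on the maximal components. Fei~\cite{Fei1} disproved the Support Conjecture on which this depends. He constructed instead a basis of $U_\ZZ(\fn)$, indexed by the same components, from traces of monodromy over $\CC(\!(t)\!)$. We do not know how our basis compares with his, nor whether it depends on $D$.

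For Theorem~\ref{thm:cluster} we put a grading on a rigid module, lift it over $\CC[t]$, and compare it with a representation of an unfolded quiver. Lifting of rigid modules was introduced in~\cite{GLS6}, and the comparison of Grassmannians modulo successive powers of $t$ follows an idea of~\cite{GLS2}. An auxiliary quiver is also used in Fei's proof of~\cite[Thm.~D]{Fei1}.

\subsection*{Conventions}
Varieties are complex, $\chi$ is the Euler characteristic with compact support, and $[b]_+=\max(b,0)$. The standard basis of $\ZZ^I$ is $(\alpha_i)$, and $\bil{\br,\alpha_i^\vee}=\sum_jc_{ij}r_j$. From Section~\ref{ssec:double} on, except in Section~\ref{ssec:converse}, we assume $H_i=\CC[\vep_i]/(\vep_i^{c_i})$.

\section{Preliminary material}

\subsection{Algebras of constructible functions}
For $\br\in\NN^I$ put $V_i=H_i^{r_i}$ and
\[
\sR_{ij}(\br)=\Hom_{H_i}({}_iH_j\otimes_{H_j}V_j,V_i),\qquad
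\sR_\Ome(\br)=\bigoplus_{(i,j)\in\Ome}\sR_{ij}(\br).
\]
The orbits of the connected group $G(\br)=\prod_i\Aut_{H_i}(V_i)$ on $\sR_\Ome(\br)$ are the isomorphism classes of locally free modules of rank $\br$. As in~\cite{Lu1,GLS3}, invariant constructible functions are multiplied by the rule
\[
(f*g)(M)=\int_{U}f(U)\,g(M/U)\,d\chi,
\]
where $U$ runs over the submodules for which $U$ and $M/U$ are locally free. For a word $\bi=(i_1,\dots,i_l)$, the value of $\theta_\bi=\theta_{i_1}*\dots*\theta_{i_l}$ at $M$ is the Euler characteristic of the variety of ascending flags of submodules with successive quotients $E_{i_1},\dots,E_{i_l}$.

A variety with a torus action has the same Euler characteristic as its fixed locus. The direct summands of $H_i^p$ fixed by the diagonal torus $(\CC^*)^p$ are the coordinate submodules. In particular $\theta_i^p=p!\,\theta_i^{(p)}$.

\subsection{The doubled representation space}\label{ssec:double}
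Since $H_i=\CC[\vep_i]/(\vep_i^{c_i})$ is self-injective, free submodules are direct summands. A map between free $H_i$-modules has a Smith normal form. Hence, if one of its kernel, image and cokernel is free, all three are.

For $(i,j)\in\Ome$ put ${}_jH_i=\Hom_\CC({}_iH_j,\CC)$. This bimodule is again free on both sides, so every orientation $\Ome'$ of $C$ now carries a modulation, and $\sR_{ij}(\br)$ is defined whenever $c_{ij}<0$. Let $\res_i\colon H_i\to\CC$ be the coefficient of $\vep_i^{c_i-1}$. Composition with $\res_i$ identifies $\Hom_{H_i}({}_iH_j,H_i)$ with ${}_jH_i$. Thus each $x\in\sR_{ij}(\br)$ has an adjoint $x^\vee\colon V_j\to{}_jH_i\otimes_{H_i}V_i$, and in bases it is an $r_i\times r_j$-matrix with entries in ${}_jH_i$. The formula
\begin{equation}\label{eq:pair}
\bil{x,y}=\sum_{k,l}x_{kl}(y_{lk})=\res_i\tr(x\,y^\vee)=\res_j\tr(y\,x^\vee)
\end{equation}
defines a perfect invariant pairing of $\sR_{ij}(\br)$ with $\sR_{ji}(\br)$.

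Let $\sgn(i,j)=1$ if $(i,j)\in\Ome$, and $\sgn(i,j)=-1$ otherwise. The space $\oR(\br)=\bigoplus_{c_{ij}<0}\sR_{ij}(\br)$ has the symplectic form $\sum\sgn(i,j)\bil{x_{ij},y_{ji}}$. For \emph{every} orientation $\Ome'$, this form identifies $\oR(\br)$ with $T^*\sR_{\Ome'}(\br)$.

We regard the points $M=(x_{ij})$ of $\oR(\br)$ as modules over the tensor algebra of all the ${}_iH_j$. Put $\tV_i=\bigoplus_j{}_iH_j\otimes_{H_j}V_j$. This is a free $H_i$-module of rank $2r_i-\bil{\br,\alpha_i^\vee}$. The components of $M$ which involve $i$ amount to the two maps
\[
\out_i=(x_{ji}^\vee)_j\colon V_i\to\tV_i,\qquad \inn_i=(\sgn(i,j)x_{ij})_j\colon\tV_i\to V_i,
\]
and the symplectic form pairs such maps by $\res_i\tr(\inn_i\out_i)$. The largest submodule and the largest quotient of $M$ concentrated at $i$ are $\sub_iM=\Ker(\out_i)$ and $\fac_iM=\Cok(\inn_i)$. As in~\cite{GLS4}, we write
\[
C_iM=M/\sub_iM,\qquad K_iM=\Ker(M\to\fac_iM).
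\]
Vector space duality replaces the modulation by its opposite. It exchanges $\sub_i$ with $\fac_i$, and reverses products. This is what we mean by ``dual'' below.

\subsection{Characteristic cycles}\label{ssec:cc}
We recall standard facts from~\cite{MacP} and~\cite[Ch.~IX]{KSch}. Let $X$ be a smooth variety. For an irreducible closed $S\subset X$, let $T_S^*X$ be the closure of the conormal bundle of the smooth locus of $S$. Every irreducible closed conic Lagrangian subvariety of $T^*X$ is of this form, with $S$ its image in $X$.

The local Euler obstructions $\Eu_S$, extended by zero, form a $\ZZ$-basis of the integer-valued constructible functions on $X$. The function $\Eu_S$ depends only on the variety $S$, equals $1$ at smooth points, and is compatible with restriction to open subsets and with taking the product of $S$ with a vector space. The \emph{characteristic cycle} is the linear map
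\[
\Ch\colon \Eu_S\mapsto(-1)^{\dim S}[T_S^*X].
\]

Suppose that $X=Y\times E$ for a vector space $E$, and that $f$ is invariant under the scaling of $E$. Its Fourier-Sato transform is the function on $Y\times E^*$ given by
\[
\Phi f(b,\xi)=\int_{\xi(v)=0}f(b,v)\,d\chi-\int_{\xi(v)=1}f(b,v)\,d\chi .
\]
Indeed, the usual definition integrates over $\operatorname{Re}\xi(v)\le0$, and a closed half plane with one point removed has $\chi=-1$. Under the canonical identification of $T^*(Y\times E)$ with $T^*(Y\times E^*)$ we have
\begin{equation}\label{eq:FS}
\Ch(\Phi f)=(-1)^{\dim E}\Ch(f),
\end{equation}
see~\cite{Bry} or~\cite[Exercise~IX.7]{KSch}. The two sign conventions for this identification differ by $-1$ on $E\times E^*$, which preserves $\Ch(f)$.

\subsection{Change of orientation}
Let $\Ome'$ be a second orientation. Let $Y$ and $E$ be the sums of the $\sR_{ij}(\br)$ over $\Ome\cap\Ome'$ and over $\Ome\setminus\Ome'$, respectively. Then $\sR_\Ome(\br)=Y\times E$ and $\sR_{\Ome'}(\br)=Y\times E^*$.

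\begin{Lem}\label{lem:fourier}
For each word $\bi$ of degree $\br$ we have $\Phi(\theta_\bi^\Ome)=\theta_\bi^{\Ome'}$. Hence, as cycles in $\oR(\br)$, we have $\Ch(\theta_\bi^{\Ome'})=(-1)^{\dim E}\Ch(\theta_\bi^\Ome)$.
\end{Lem}

\begin{proof}
Let $F$ be a flag of type $\bi$ of free submodules of $(V_i)_{i\in I}$, and let $\sR_{ij}(F)\subset\sR_{ij}(\br)$ be the subspace of maps which preserve $F$. Then $\theta_\bi^\Ome$ is the integral over $F$ of the characteristic function of $\bigoplus_\Ome\sR_{ij}(F)$.

Choose a basis adapted to $F$, indexed by the positions in $\bi$. Since $i\neq j$, the space $\sR_{ij}(F)$ consists of the matrices with $x_{kl}=0$ unless $k<l$. By~\eqref{eq:pair} its orthogonal is $\sR_{ji}(F)$. Now $\Phi$ sends the characteristic function of a subspace of $E$ to that of its orthogonal, and it commutes with integration over $F$. The second claim follows from~\eqref{eq:FS}.
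\end{proof}

\subsection{Serre relations}
For GLS algebras the following is proved in~\cite{GLS3}.

\begin{Lem}\label{lem:serre}
The $\theta_i$ satisfy the Serre relations. Thus $e_i\mapsto\theta_i$ defines a surjection $\pi_H\colon U(\fn)\to\cM(H)$, which maps $U_\ZZ(\fn)$ onto $\cM_\ZZ(H)$.
\end{Lem}

\begin{proof}
Let $i\ne j$ and $m=-c_{ij}$. By Lemma~\ref{lem:fourier} we may assume $m=0$ or $(i,j)\in\Ome$. A module $M$ of rank $(m+1)\alpha_i+\alpha_j$ is then a map $H_i^m\to H_i^{m+1}$. Put it in Smith normal form, with $s\le m$ non-zero diagonal entries. The value of $\theta_i^{(a)}*\theta_j*\theta_i^{(m+1-a)}$ at $M$ is the Euler characteristic of the variety of free submodules of rank $a$ which contain the image. Using the diagonal torus, we find that it is $\binom{m+1-s}{a-s}$. The alternating sum over $a$ vanishes because $s\le m$.
\end{proof}

\section{Lagrangian varieties and crystals}\label{sec:crystal}

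\subsection{Invariant Lagrangian varieties}
Let $T$ be the torus which rescales the summands $\sR_{ij}(\br)$ of $\oR(\br)$ by scalars $\lambda_{ij}$ such that $\lambda_{ij}\lambda_{ji}$ is the same for all edges. Let $\cL(\br)$ be the set of irreducible closed Lagrangian subvarieties of $\oR(\br)$ which are stable under $G(\br)\times T$, and let $\cL$ be the union of these sets.

For any orientation $\Ome'$, the members of $\cL(\br)$ are exactly the conormal varieties of the irreducible closed subsets $S\subset\sR_{\Ome'}(\br)$ which are stable under $G(\br)$ and under the scaling of each summand. We call such subsets \emph{invariant}.

If $i$ is a source of $\Ome'$, then
\begin{equation}\label{eq:source}
\sR_{\Ome'}(\br)=\sR'\times\Hom_{H_i}(V_i,\tV_i),
\end{equation}
where $\sR'$ and $\tV_i$ do not depend on $r_i$. We write its points as $(x',a)$. Here $a=\out_i$, and the corresponding cotangent coordinate is $\inn_i$. A covector conormal to an invariant subset annihilates $(0,a\gamma)$ for all $\gamma\in\End_{H_i}(V_i)$. Therefore $\inn_i\out_i=0$ on every $Z\in\cL$.

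We write $\vph_i(Z)=p$ if $\sub_iM$ is free of rank $p$ for generic $M\in Z$. If it is not free, $\vph_i(Z)$ is undefined. We define $\vph_i^*(Z)$ in the same way using $\fac_iM$.

\subsection{Operations on Lagrangian varieties}
Let $\br=\bar\br+p\alpha_i$, and write $V_i=W\oplus\bar V_i$ with $W=H_i^p$. Given $\bar M\in\oR(\bar\br)$ and an $H_i$-linear map $\eta\colon\tV_i\to W$, define $M_\eta\in\oR(\br)$ by
\[
\out_i=(0,\overline{\out}_i),\qquad \inn_i=(\eta,\overline{\inn}_i),
\]
keeping the other components of $\bar M$.

\begin{Lem}\label{lem:socle}
There is a bijection
\[
C_i\colon\{Z\in\cL(\br)\mid\vph_i(Z)=p\}\longrightarrow\{\bar Z\in\cL(\bar\br)\mid\vph_i(\bar Z)=0\}
\]
such that $Z$ is the closure of the union of the orbits of the modules $M_\eta$, where $\bar M$ is generic in $C_iZ$ and $\eta\circ\overline{\out}_i=0$. In particular, if $M$ is generic in $Z$, then $C_iM$ is generic in $C_iZ$.
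\end{Lem}

\begin{proof}
Make $i$ a source and use~\eqref{eq:source}. Let $Y^p\subset\sR_{\Ome'}(\br)$ be the locally closed set where $\Ker a$ is free of rank $p$. Let $\bar Y\subset\sR_{\Ome'}(\bar\br)$ be the open set where $\bar a$ is injective. Then $\vph_i(Z)=p$ means that $Y^p$ contains a dense subset of the image $S$ of $Z$, and $\vph_i(\bar Z)=0$ means that $\bar Y$ meets the image $\bar S$ of $\bar Z$.

Let $\Gr$ be the variety of free submodules of $\tV_i$ of rank $\bar r_i$. The map $(x',a)\mapsto(x',\Ima a)$ makes $Y^p$ and $\bar Y$ fibre bundles over $\sR'\times\Gr$. Their fibres are single orbits of $\Aut_{H_i}(V_i)$ and $\Aut_{H_i}(\bar V_i)$, respectively. So the invariant irreducible closed subsets of $Y^p$ and of $\bar Y$ correspond to each other. This defines the bijection $S\mapsto\bar S$.

Let $O\subset\sR_{\Ome'}(\br)$ be the open set where $a|_{\bar V_i}$ is injective. Then
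\begin{equation}\label{eq:slice}
Y^p\cap O=\{(x',(\bar a\gamma,\bar a))\mid(x',\bar a)\in\bar Y,\ \gamma\in\Hom_{H_i}(W,\bar V_i)\}
\cong\bar Y\times\Hom_{H_i}(W,\bar V_i)
\end{equation}
is closed in $O$, and
\begin{equation}\label{eq:slice2}
S\cap O=(\bar S\cap\bar Y)\times\Hom_{H_i}(W,\bar V_i).
\end{equation}
Every point of $Y^p$ is conjugate to one with $\gamma=0$. At such a point, over a smooth point of $\bar S$, a covector is conormal to $S$ if and only if two conditions hold. Its restriction to $\sR_{\Ome'}(\bar\br)$ must be conormal to $\bar S$, and its component $\eta$ must satisfy $\res_i\tr(\eta\bar a\gamma')=0$ for all $\gamma'\in\Hom_{H_i}(W,\bar V_i)$, that is, $\eta\bar a=0$. This is the asserted description of $Z$. The last claim follows because the pairs $(\bar M,\eta)$ form a vector bundle over a dense open subset of $\bar Z$.
\end{proof}

We denote the inverse bijection by $s_i^p$. Dually, $M\mapsto K_iM$ induces a bijection $K_i$ from the varieties with $\vph_i^*=p$ to those with $\vph_i^*=0$, and we denote its inverse by $t_i^p$.

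\begin{Lem}\label{lem:commute}
Let $i,j\in I$ and $\bar Z\in\cL(\bar\br)$, with $\vph_i(\bar Z)=0$ and $\vph_j^*(\bar Z)=q$. Let $Z=s_i^p\bar Z$. Then
\[
\vph_j^*(Z)=q+p-p'\qquad\text{and}\qquad K_jZ=s_i^{p'}K_j\bar Z,
\]
where $p'=p$ if $j\ne i$, and $p'=\min(p,\,q-\bil{\bar\br,\alpha_i^\vee})$ if $j=i$.
\end{Lem}

\begin{proof}
Let $M=M_\eta$ with $(\bar M,\eta)$ generic. We claim that $\fac_jM$ is free of rank $q+p-p'$, that $\sub_i(K_jM)$ is free of rank $p'$, and that $C_iK_jM=K_j\bar M$. By Lemma~\ref{lem:socle} and its dual, this proves the result.

If $j\ne i$, the image of $\inn_j$ is the same for $M$ and for $\bar M$, because $\out_i$ vanishes on $W$. The claim follows.

Let $j=i$. The module $N=\Ker(\overline{\inn}_i)/\Ima(\overline{\out}_i)$ is free of rank $q-\bil{\bar\br,\alpha_i^\vee}$, and so it is a direct summand of $\Cok(\overline{\out}_i)$. Hence $\eta$ induces a generic map $N\to W$, whose image $W'$ is free of rank $p'$. We have $\Ima(\inn_i)\cap W=W'$ and $\Ima(\inn_i)/W'=\Ima(\overline{\inn}_i)$. Thus $\Ima(\inn_i)$ is free of rank $p'+\bar r_i-q$. Moreover $\sub_i(K_iM)=W'$ and $K_iM/W'=K_i\bar M$.
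\end{proof}

\subsection{The crystal}
\begin{Def}
Let $\cB$ be the smallest subset of $\cL$ which contains the point $\oR(0)$ and is closed under the operations $s_i^p$ and $t_i^p$, wherever they are defined. Put $\cB(\br)=\cB\cap\cL(\br)$.
\end{Def}

\begin{Lem}\label{lem:closed}
Let $Z\in\cB(\br)$. For all $j\in I$, the numbers $\vph_j(Z)$ and $\vph_j^*(Z)$ are defined, and $C_jZ,K_jZ\in\cB$. If $\br\ne0$, then some $\vph_j(Z)$ and some $\vph_j^*(Z)$ are positive.
\end{Lem}

\begin{proof}
We use induction on $\sum r_i$, the case $\br=0$ being clear. By duality we may assume $Z=s_i^p\bar Z$ with $p>0$ and $\bar Z\in\cB$. By induction and Lemma~\ref{lem:commute}, each $\vph_j^*(Z)$ is defined and each $K_jZ$ lies in $\cB$.

Some $q=\vph_l^*(Z)$ is positive. Indeed, $\vph_l^*(Z)\ge\vph_l^*(\bar Z)$ for all $l$, and if $\bar Z$ has rank zero, then $Z$ is the point $E_i^p$. So $Z=t_l^qK_lZ$, where $K_lZ\in\cB$ has smaller rank. Now induction and the dual of Lemma~\ref{lem:commute} show that each $\vph_j(Z)$ is defined and each $C_jZ$ lies in $\cB$.
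\end{proof}

\begin{Prop}\label{prp:count}
We have $|\cB(\br)|=\dim U(\fn)_\br$ for all $\br\in\NN^I$.
\end{Prop}

\begin{proof}
Give the elements of $\cB(\br)$ the weight $\br$, and put
\[
\tilde e_iZ=s_i^{\vph_i(Z)+1}C_iZ,\qquad \tilde e_i^*Z=t_i^{\vph_i^*(Z)+1}K_iZ.
\]
By Lemma~\ref{lem:closed}, these operators and their partial inverses define two lowest weight crystal structures on $\cB$. Both have the lowest weight element $\oR(0)$, and $\tilde e_i$, $\tilde e_i^*$ never vanish. Put $\kappa_i(Z)=\vph_i(Z)+\vph_i^*(Z)-\bil{\br,\alpha_i^\vee}$. By the criterion of Kashiwara and Saito, in the form of~\cite[Prp.~1.4]{TW}, we have $\cB\cong B(-\infty)$ provided that, for all $Z$:
\begin{itemize}
\item[(1)] $\tilde e_i\tilde e_j^*Z=\tilde e_j^*\tilde e_iZ$ for $i\ne j$;
\item[(2)] $\kappa_i(Z)\ge0$, and $\tilde e_iZ=\tilde e_i^*Z$ if $\kappa_i(Z)=0$;
\item[(3)] $\vph_i^*(\tilde e_iZ)=\vph_i^*(Z)$ and $\vph_i(\tilde e_i^*Z)=\vph_i(Z)$ if $\kappa_i(Z)\ge1$;
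\item[(4)] $\tilde e_i\tilde e_i^*Z=\tilde e_i^*\tilde e_iZ$ if $\kappa_i(Z)\ge2$.
\end{itemize}
Since $B(-\infty)$ parametrizes a homogeneous basis of $U(\fn)$, it suffices to check these conditions.

For $i\ne j$ let $Z^0=K_jC_iZ$. By Lemma~\ref{lem:commute} and its dual, $s_i^pt_j^qZ^0=t_j^qs_i^pZ^0$ for all $p,q\ge0$. The variety $Z$ is of this form. The operator $\tilde e_i$ raises $p$ by one and $\tilde e_j^*$ raises $q$ by one. This gives~(1).

Now let $Z^0=K_iC_iZ\in\cB(\br^0)$. By Lemma~\ref{lem:commute} we also have $Z^0=C_iK_iZ$, so neither $\tilde e_i$ nor $\tilde e_i^*$ changes $Z^0$. Write $Z=s_i^pt_i^qZ^0$, and put $n=p+q$ and $h=-\bil{\br^0,\alpha_i^\vee}$. Then $Z$ is determined by $Z^0$, $n$ and $p=\vph_i(Z)$. Lemma~\ref{lem:commute} gives $\vph_i^*(Z)=n-\min(p,h-q)$, whence
\[
\vph_i(Z)+\vph_i^*(Z)=\max(n,2n-h),\qquad \kappa_i(Z)=\max(h-n,0).
\]
The operator $\tilde e_i$ raises $n$ and $\vph_i$ by one, and $\tilde e_i^*$ raises $n$ and $\vph_i^*$ by one. If $\kappa_i(Z)=0$, each of them raises $\vph_i+\vph_i^*$ by two, which gives~(2). If $\kappa_i(Z)\ge1$, each of them raises this sum by one, which gives~(3). If $\kappa_i(Z)\ge2$, both composites in~(4) have the invariants $Z^0$, $n+2$ and $p+1$.
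\end{proof}

\begin{Rem}
For a GLS algebra, the equations $\inn_i\out_i=0$ define the modules over the generalized preprojective algebra $\Pi(C,D)$. The generic module in $Z\in\cB(\br)$ is filtered by the $E_i$, and $\dim Z=\dim\sR_\Ome(\br)$. So $Z$ is the closure of a maximal component in the sense of~\cite{GLS4}. All maximal components arise in this way, since their number is also $\dim U(\fn)_\br$ by~\cite{GLS4}.
\end{Rem}

\section{Main result}

\subsection{Multiplicities in characteristic cycles}
For $Z\in\cB(\br)$ and a constructible function $f$ on $\sR_\Ome(\br)$, let $\mu_Z(f)$ be the coefficient of $[Z]$ in $\Ch(f)$. It is an integer if $f$ is integer-valued. For $u\in U(\fn)_\br$ we write $\mu_Z(u)=\mu_Z(\pi_H(u))$.

\begin{Thm}\label{thm:basis}
Let $H$ be as in Theorem~\ref{thm:main}~(a).
\begin{itemize}
\item[(a)] For each $\br\in\NN^I$, the map
\[
\mu\colon U_\ZZ(\fn)_\br\to\ZZ^{\cB(\br)},\qquad u\mapsto(\mu_Z(u))_Z
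\]
is bijective. Thus $U_\ZZ(\fn)$ has a unique homogeneous $\ZZ$-basis $(b_Z)_{Z\in\cB}$ with $\mu_{Z'}(b_Z)=\delta_{Z,Z'}$.
\item[(b)] The $b_Z$ with $\vph_i(Z)\ge p$ form a basis of $e_i^p\,U(\fn)$. Those with $\vph_i^*(Z)\ge p$ form a basis of $U(\fn)\,e_i^p$.
\item[(c)] A change of orientation multiplies all $b_Z$ of a given degree by the same sign.
\end{itemize}
\end{Thm}

By~(b), this basis induces a basis of each integrable lowest weight module $U(\fn)/\sum_iU(\fn)e_i^{\lambda_i+1}$.

\subsection{Key result}
\begin{Prop}\label{prp:key}
Let $Z\in\cB(\br)$ and $u\in U(\fn)_{\br-p\alpha_i}$. Then
\[
\mu_Z(e_i^{(p)}u)=\begin{cases}0&\text{if }\vph_i(Z)<p,\\
\pm\mu_{C_iZ}(u)&\text{if }\vph_i(Z)=p,\end{cases}
\]
with a sign that does not depend on $u$. The dual statement holds for $ue_i^{(p)}$, $\vph_i^*$ and $K_i$.
\end{Prop}

\begin{proof}
By Lemma~\ref{lem:fourier} we may assume that $i$ is a source. We use the notation of the proof of Lemma~\ref{lem:socle}, and put $f=\pi_H(u)$.

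Let $M=(x',a)\in O$. Then $\Ker a$ embeds into $V_i/\bar V_i\cong W$. So $M$ has a submodule isomorphic to $E_i^p$ only if $M\in Y^p$. In that case $\Ker a$ is the only such submodule, and the quotient is isomorphic to $(x',a|_{\bar V_i})$. Thus the restriction of $\theta_i^{(p)}*f$ to $O$ is supported on the closed subset~\eqref{eq:slice}, and there it is the pull-back of $f|_{\bar Y}$. If $f=\sum_{S'}n_{S'}\Eu_{S'}$, we obtain
\begin{equation}\label{eq:expansion}
(\theta_i^{(p)}*f)|_O=\sum_{S'\cap\bar Y\ne\emptyset}n_{S'}\,\Eu_{(S'\cap\bar Y)\times\Hom_{H_i}(W,\bar V_i)}.
\end{equation}

Suppose that $\vph_i(Z)\le p$, and let $S$ be the image of $Z$. At a generic point of $S$, the map $a$ is injective on some free submodule of rank $r_i-p$. Since $S$ is invariant, it meets $O$. Hence the coefficient of $\Eu_S$ in $\theta_i^{(p)}*f$ can be read off from~\eqref{eq:expansion}. If $\vph_i(Z)<p$, then $S\cap O\not\subset Y^p$, and this coefficient is zero. If $\vph_i(Z)=p$, then by~\eqref{eq:slice2} it is $n_{\bar S}$, where $\bar S$ is the image of $C_iZ$.
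\end{proof}

\subsection{Proof of the Main Theorem}
We begin with Theorem~\ref{thm:basis}. The induction is the one used by Lusztig for the semicanonical basis~\cite{Lu2}.

We show by induction on $\sum r_i$ that $\mu$ is surjective, the case $\br=0$ being clear. Write $[Z]$ for the standard basis vectors of $\ZZ^{\cB(\br)}$. Let $Z\in\cB(\br)$ with $\vph_i(Z)=p>0$. By Lemma~\ref{lem:closed} and induction, there is $u\in U_\ZZ(\fn)$ with $\mu(u)=[C_iZ]$. The map $C_i$ is injective on the varieties with $\vph_i=p$, so Proposition~\ref{prp:key} gives
\begin{equation}\label{eq:triangular}
\mu(e_i^{(p)}u)\in\pm[Z]+\sum_{\vph_i(Z')>p}\ZZ\,[Z'].
\end{equation}
By descending induction on $p\le r_i$, every $[Z]$ with $\vph_i(Z)>0$ lies in the image of $\mu$. By Lemma~\ref{lem:closed}, each $Z$ satisfies this condition for some $i$. So $\mu$ is surjective.

The group $U_\ZZ(\fn)_\br$ is free of rank $\dim U(\fn)_\br$, which equals $|\cB(\br)|$ by Proposition~\ref{prp:count}. Hence $\mu$ is bijective, and (a) is proved. By Proposition~\ref{prp:key}, the space $e_i^p\,U(\fn)$ lies in the span of the $b_Z$ with $\vph_i(Z)\ge p$. The opposite inclusion follows from~\eqref{eq:triangular} by descending induction. This and its dual give~(b). Part~(c) follows from Lemma~\ref{lem:fourier}.

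We now prove Theorem~\ref{thm:main}~(a). The complexification of $\mu$ is bijective and factors through $\pi_H$. So $\pi_H$ is injective, and it is an isomorphism by Lemma~\ref{lem:serre}. If $f=\pi_H(u)$ is homogeneous and integer-valued, then all $\mu_Z(f)$ are integers, and $u=\sum_Z\mu_Z(f)b_Z$ lies in $U_\ZZ(\fn)$.

Finally, the evaluations at the points of $\sR_\Ome(\br)$ generate the dual of the lattice $\cM_\ZZ(H)_\br$. Otherwise there would be a prime $\ell$ and a function $f\in\cM_\ZZ(H)_\br\setminus\ell\cM_\ZZ(H)_\br$ all of whose values are divisible by $\ell$. Then $f/\ell$ would contradict what we have just shown. It follows that the natural surjection $\Bbbk\otimes\cM_\ZZ(H)\to\cM_\Bbbk(H)$ is injective for every $\Bbbk$. \qed

For path algebras, all components of the cycles $\Ch(\pi_H(u))$ belong to $\cB$, see~\cite{Lu1}. This does not extend to other symmetrizers.

\begin{Expl}\label{expl:extra}
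Let $H$ be the GLS algebra with $c_{12}=c_{21}=-2$, $D=\operatorname{diag}(2,2)$ and $\Ome=\{(1,2)\}$. A module of rank $(2,2)$ is a pair $(P,P')$ of $2\times2$-matrices over $\CC[\vep]/(\vep^2)$. Consider the open set where $P$ is invertible and $P^{-1}P'$ is not scalar modulo $\vep$. There the flags of type $(1,2,1,2)$ correspond to the eigenvalues of $P^{-1}P'$, hence to the square roots of its discriminant $\delta_0+\delta_1\vep$. Thus on this open set
\[
\theta_1*\theta_2*\theta_1*\theta_2=2-2\cdot 1_{\{\delta_0=0\}}+1_{\{\delta_0=\delta_1=0\}},
\]
and $(\delta_0,\delta_1)$ is a submersion. So the conormal variety of $\{\delta_0=0\}$ occurs in the characteristic cycle. At its generic point, $\out_1$ is non-zero and divisible by $\vep$. Hence $\vph_1$ is undefined, and this variety is not in $\cB$.
\end{Expl}

\subsection{Other local algebras}\label{ssec:converse}
We prove Theorem~\ref{thm:main}~(b). Let $\fm$ be the radical of $H_i$. As $H_i$ is not a truncated polynomial ring, there are $s,t\in\fm$ which are linearly independent modulo $\fm^2$. Choose $j$ with $m=-c_{ij}>0$. We construct a module $M$ of rank $(m+1)\alpha_i+\alpha_j$ at which exactly one term of
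\[
\sum_a(-1)^a\,\theta_i^{(a)}*\theta_j*\theta_i^{(m+1-a)}
\]
is non-zero.

Suppose that $(i,j)\in\Ome$. Let $M$ be given by a map $H_i^m\to H_i^{m+1}$ with image $H_i^{m-1}\oplus H_i\cdot(s,t)$. A surjection $M\to E_i$ would give a relation $sv+tw=0$ in which $v$ or $w$ is a unit. This is impossible modulo $\fm^2$. So only the term with $a=m+1$ is non-zero at $M$.

Suppose that $(j,i)\in\Ome$. By the first case, we may assume that $H_j$ is a truncated polynomial ring. Then $M$ is given by an $H_i$-linear map
\[
H_i^{m+1}\to\Hom_{H_j}({}_jH_i,H_j)\cong\Hom_\CC(H_i,\CC)^m .
\]
Two elements of $\Hom_\CC(H_i/\fm^2,\CC)$ which are linearly independent on $\fm/\fm^2$ generate a submodule which needs two generators. Adding the socles of the other $m-1$ summands, we get a submodule which needs exactly $m+1$ generators. Map $H_i^{m+1}$ onto it. The kernel lies in $\fm H_i^{m+1}$, so it contains no non-zero direct summand of $H_i^{m+1}$. So only the term with $a=0$ is non-zero at $M$. \qed

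\section{Rigid modules and cluster variables}
In this section $H=H_\CC(C,D,\Ome)$ is a GLS algebra. Thus an element of $\sR_{ij}(\br)$ consists of $g_{ij}$ linear maps $x\colon V_j\to V_i$ with $\vep_i^{f_{ji}}x=x\vep_j^{f_{ij}}$.

\begin{Rem}
Since $\Ome$ is acyclic, the constant function $1_\be$ on $\sR_\Ome(\be)$ is a product of the $\theta_i^{(e_i)}$. Likewise the zero section $Z_0=\sR_\Ome(\br)$ is obtained from $\oR(0)$ by the operations $s_i^{r_i}$, so it lies in $\cB$. A rigid module $M$ of rank $\br$ has a dense orbit, and therefore $\chi(\Gr_\be(M))=\pm\mu_{Z_0}(1_\be*1_{\br-\be})$. In this sense Theorem~\ref{thm:cluster} identifies cluster variables with vectors of the basis dual to $(b_Z)$.
\end{Rem}

We will use the following known results.
\begin{itemize}
\item[(K1)] The rank vector is a bijection from the isomorphism classes of indecomposable rigid locally free $H$-modules to the real Schur roots~\cite[Thm.~1.2]{GLS6}.
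\item[(K2)] The denominator vector is a bijection from the non-initial cluster variables of $\cA(B)$ to the real Schur roots~\cite{Ru}; see also~\cite{MS}.
\item[(K3)] Theorem~\ref{thm:cluster} holds for path algebras of acyclic quivers, and there are no extensions between representations whose variables lie in a common cluster~\cite{CK,DWZ}.
\end{itemize}

\subsection{The unfolded quiver}
Let $L$ be any common multiple of the $c_i$, and put $d_i=L/c_i$. For $(i,j)\in\Ome$ we have $f_{ji}d_i=f_{ij}d_j=\operatorname{lcm}(d_i,d_j)=:d_{ij}$.

Let $\tQ$ be the quiver with vertices $(i,a)$, where $a\in\ZZ/d_i$, and with $g_{ij}$ arrows $(j,a)\to(i,a)$ for each $(i,j)\in\Ome$ and each $a\in\ZZ/d_{ij}$. It is acyclic, and $a\mapsto a+1$ defines an automorphism $\sigma$ of $\tQ$. Its exchange matrix has entries $\tilde b_{vw}=\#\{w\to v\}-\#\{v\to w\}$. We have
\begin{equation}\label{eq:unfold}
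\sum_{a\in\ZZ/d_i}\tilde b_{(i,a),(j,b)}=b_{ij},
\end{equation}
and all non-zero terms of this sum have the same sign.

Let $\spe$ be the specialization $u_{(i,a)}\mapsto u_i$, $y_{(i,a)}\mapsto y_i$. The \emph{folded dimension} of a representation $N$ of $\tQ$ is the vector $(\sum_a\dim N_{(i,a)})_{i\in I}$. Let $\Gr_\be(N)$ be the variety of subrepresentations of folded dimension $\be$. By~\eqref{eq:unfold}, $\spe(X_N)$ is given by formula~\eqref{eq:X}, with these Grassmannians and with $\br$ the folded dimension of $N$. We call $N$ \emph{$\sigma$-rigid} if $\Ext^1(N,\sigma^aN)=0$ for all $a$.

The next lemma is an instance of the folding of acyclic cluster algebras, due to Demonet~\cite{Dem} and Dupont~\cite{Dup}. We include a proof for our quiver.

\begin{Lem}\label{lem:fold}
Each non-initial cluster variable of $\cA(B)$ is of the form $\spe(X_N)$, for an indecomposable $\sigma$-rigid representation $N$ of $\tQ$. Its denominator vector is the folded dimension of $N$.
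\end{Lem}

\begin{proof}
A $\sigma$-invariant seed with exchange matrix $(b'_{vw})$ is \emph{admissible} if $b'_{\sigma^aw,w}=0$ and $b'_{vw}\,b'_{\sigma^av,w}\ge0$ for all $a$, all $v$ and all mutable $w$. Mutating an admissible seed at all vertices of an orbit gives a $\sigma$-invariant seed. As long as the seeds remain admissible, $\spe$ turns these orbit mutations into the mutations of $\cA(B)$, see~\cite[Sec.~4.4]{FWZ}. We check that a $\sigma$-invariant seed obtained in this way is again admissible.

By~\cite{ST}, its $c$-vectors are of the form $\gamma_v=\pm\underline{\dim}\,A_v$, where the $A_v$ are indecomposable and rigid. The $A_v$ can be ordered into an exceptional sequence in which those of one sign precede those of the other sign, and $\Hom(A_v,A_w)=0$ for distinct $v,w$ of the same sign. Moreover $b'_{vw}=\bil{\gamma_v,\gamma_w}-\bil{\gamma_w,\gamma_v}$ for mutable $v,w$, where $\bil{-,-}$ is the Euler form of $\tQ$, see~\cite{NZ}. We have $A_{\sigma v}\cong\sigma A_v$, and the signs are constant on orbits.

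For frozen $v$, the condition holds because $\gamma_w$ is sign-coherent. Among the mutable vertices of one sign, the relation $\Ext^1(A_v,A_w)\ne0$ generates a $\sigma$-invariant strict partial order. Since $\sigma$ has finite order, no two vertices of an orbit are comparable. This proves the conditions for vertices of the same sign. It also shows that every $A_v$ is $\sigma$-rigid.

Now let $A$ and $A'$ belong to vertices of opposite signs, with $A$ preceding $A'$. Then $\Hom(\sigma^aA',A)=\Ext^1(\sigma^aA',A)=0$ for all $a$. We have to show that $\bil{A,\sigma^aA'}$ does not take both signs. Otherwise, after replacing $A'$ by a translate, there is a non-zero map $A\to A'$, while $\Ext^1(A,\sigma^aA')\ne0$ for some $a$. By~\cite[Lemma~4.1]{HR} this map is injective or surjective. Accordingly, $\Ext^1(A,\sigma^aA')$ is a quotient of $\Ext^1(A',\sigma^aA')$ or of $\Ext^1(A,\sigma^aA)$. Both vanish, which is a contradiction.

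Hence each non-initial variable of $\cA(B)$ is $\spe(X_N)$, where $X_N$ lies in a $\sigma$-stable cluster. By (K3), $N$ is indecomposable and $\sigma$-rigid. Let $\br$ be its folded dimension. All exponents of $u_i$ in~\eqref{eq:X} are at least $-r_i$. Consider the subrepresentation formed by the spaces $N_{(j,a)}$ for which $j\ne i$ can be reached from $i$ by a path. It is the only subrepresentation with its folded dimension, and it contributes a term with exponent $-r_i$. So the denominator vector is $\br$.
\end{proof}

\subsection{Lifting rigid modules}
\begin{Prop}\label{prp:lift}
Let $M$ be a rigid locally free $H$-module of rank $\br$. For a suitable $L$, there is a $\sigma$-rigid representation $\tM$ of $\tQ$ of folded dimension $\br$ such that $\chi(\Gr_\be(M))=\chi(\Gr_\be(\tM))$ for all $\be$. In particular $X_M=\spe(X_{\tM})$.
\end{Prop}

\begin{proof}
Let $M$ be given by $x\in\sR_\Ome(\br)$. Rigidity means that the map
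\[
\partial\colon\bigoplus_i\End_{H_i}(V_i)\to\sR_\Ome(\br),\qquad(\phi_i)\mapsto(\phi_ix_{ij}-x_{ij}\phi_j)
\]
is surjective. So the orbit of $x$ is open.

\emph{Step 1: a grading.} Let $\lambda\in\CC^*$ act on $V_i=H_i^{r_i}$ by multiplying $\vep_i^n$ by $\lambda^{nd_i}$. This action normalizes $G(\br)$. It preserves $\sR_\Ome(\br)$ because $f_{ji}d_i=f_{ij}d_j$, and hence it preserves the open orbit. So the stabilizer of $x$ in $G(\br)\rtimes\CC^*$ maps onto $\CC^*$. It therefore contains a one-parameter subgroup lying over $\lambda\mapsto\lambda^l$ for some $l>0$. After replacing $L$ by $lL$, we obtain a $\ZZ$-grading of $M$ with $\deg\vep_i=d_i$ and $\deg x_{ij}=0$.

\emph{Step 2: the representation $\tM$.} Lift $V_i$ to a graded free $\CC[\vep_i]$-module $\hat V_i$. Let $t$ act on $\hat V_i$ as $\vep_i^{c_i}$, so that $\deg t=L$ and $\hat V_i/t\hat V_i=V_i$. For $(i,j)\in\Ome$, let $z$ act as $\vep_i^{f_{ji}}$ on $\hat V_i$ and as $\vep_j^{f_{ij}}$ on $\hat V_j$. Since $\hat V_j$ is free over $\CC[z]$, the components of $x_{ij}$ lift to $\CC[z]$-linear maps $\hat x_{ij}\colon\hat V_j\to\hat V_i$ of degree zero.

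Let $\tM_{(i,a)}$ be the component of degree $a$ of $\hat V_i[t^{-1}]$, where components whose degrees are congruent modulo $d_i$ are identified by means of $\vep_i$. The map induced by $\hat x_{ij}$ in degree $a$ depends only on $a$ modulo $\deg z=d_{ij}$. We obtain a representation $\tM$ of $\tQ$ of folded dimension $\br$.

Using $\hat x$, the map $\partial$ lifts to a homogeneous map
\[
\bigoplus_i\End_{\CC[\vep_i]}(\hat V_i)\to\bigoplus_{(i,j)\in\Ome}\Hom_{\CC[z]}(\hat V_j,\hat V_i)^{g_{ij}}
\]
of finitely generated graded $\CC[t]$-modules. It is surjective by Nakayama's lemma. After inverting $t$, its homogeneous components are the standard maps whose cokernels are the groups $\Ext^1(\tM,\sigma^a\tM)$. So $\tM$ is $\sigma$-rigid.

\emph{Step 3: increasing the truncation.} For $k\ge1$, let $\cG_k$ be the variety of $\hat x$-stable tuples of graded submodules $U_i\subset\hat V_i/t^k\hat V_i$ which are free of rank $e_i$ over $\CC[\vep_i]/(t^k)$. Then $\cG_1$ is the fixed locus of the $\CC^*$-action on $\Gr_\be(M)$ given by the grading. So $\chi(\cG_1)=\chi(\Gr_\be(M))$.

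We claim that the fibres of the reduction $\cG_{k+1}\to\cG_k$ are non-empty affine spaces. Let $U\in\cG_k$, and choose graded decompositions $\hat V_i=\hat U_i\oplus\hat W_i$ with $\hat U_i$ lifting $U_i$. The block $\hat U_j\to\hat W_i$ of $\hat x_{ij}$ has the form $t^k\eta_{ij}$. The graded free lifts of $U_i$ modulo $t^{k+1}$ are the graphs of the maps $t^k\phi_i$, where $\phi_i\colon\hat U_i/t\hat U_i\to\hat W_i/t\hat W_i$ is $H_i$-linear of degree $-kL$. They form an $\hat x$-stable tuple if and only if
\[
\phi_i\,x_{ij}^{U}-x_{ij}^{W}\phi_j\equiv\eta_{ij}\pmod t\qquad\text{for all }(i,j)\in\Ome,
\]
where $x^U$ and $x^W$ are the diagonal blocks of $x$. Since $x$ is block triangular, the left hand side is the corresponding off-diagonal block of $\partial$. As $\partial$ is surjective and homogeneous, this system of linear equations has a solution of degree $-kL$. This proves the claim. Hence $\chi(\cG_k)$ is independent of $k$.

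\emph{Step 4: large $k$.} After shifting the grading, we may assume that all $\hat V_i$ have bases in degrees $0\le n<n_0$. Take $k$ with $kL\ge n_0+L$. Then $\hat V_i\to\hat V_i/t^k\hat V_i$ is bijective in degrees below $n_0+L$. A graded direct summand of either module is generated over $\CC[\vep_i]$ in degrees below $n_0$, and over $\CC[z]$ in degrees below $n_0+L$. So $\cG_k$ is in bijection with the $\hat x$-stable tuples of graded direct summands $\hat U_i\subset\hat V_i$ of ranks $e_i$. These correspond, by inverting $t$ and conversely by intersecting with $\hat V_i$, to the points of $\Gr_\be(\tM)$.

The resulting bijection $\cG_k\to\Gr_\be(\tM)$ sends $U$ to the components of the $U_i$ in the degrees $n_0\le n<n_0+d_i$. It is a morphism of varieties, so it preserves the Euler characteristic.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cluster}}
Let $M$ be indecomposable, rigid and locally free, of rank $\br$. Choose $L$ and $\tM$ as in Proposition~\ref{prp:lift}. By (K1) and (K2), it suffices to show that $X_M$ is the cluster variable with denominator vector $\br$. By Lemma~\ref{lem:fold}, this variable is $\spe(X_N)$ for an indecomposable $\sigma$-rigid representation $N$ of folded dimension $\br$.

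The representations $\bigoplus_{a\in\ZZ/L}\sigma^aN$ and $\bigoplus_{a\in\ZZ/L}\sigma^a\tM$ are rigid, and both have dimension $c_ir_i$ at each vertex $(i,b)$. Hence they are isomorphic. The first one has exactly $L$ indecomposable summands. So $\tM$ is indecomposable, and $\tM\cong\sigma^aN$ for some $a$. We conclude that
\[
X_M=\spe(X_{\tM})=\spe(X_N).
\]
This completes the proof. \qed

\begin{thebibliography}{GLS18c}

\bibitem[Br86]{Bry}
J.-L. Brylinski:
\emph{Transformations canoniques, dualité projective, théorie de Lefschetz, transformations de Fourier et sommes trigonométriques}.
Astérisque \textbf{140--141} (1986), 3--134.

\bibitem[CK06]{CK}
P. Caldero, B. Keller:
\emph{From triangulated categories to cluster algebras II}.
Ann. Sci. École Norm. Sup. \textbf{39} (2006), 983--1009.

\bibitem[CG23]{CG}
A. Castillo Gómez, C. Geiss:
\emph{A geometric construction of $U(\fn)$ for affine Kac-Moody algebras of type $\widetilde{\mathsf C}_n$}.
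arXiv:2303.06260.

\bibitem[De11]{Dem}
L. Demonet:
\emph{Categorification of skew-symmetrizable cluster algebras}.
Algebr. Represent. Theory \textbf{14} (2011), 1087--1162.

\bibitem[DWZ10]{DWZ}
H. Derksen, J. Weyman, A. Zelevinsky:
\emph{Quivers with potentials and their representations II: Applications to cluster algebras}.
J. Amer. Math. Soc. \textbf{23} (2010), 749--790.

\bibitem[Du08]{Dup}
G. Dupont:
\emph{An approach to non-simply laced cluster algebras}.
J. Algebra \textbf{320} (2008), 1626--1661.

\bibitem[Fe26a]{Fei1}
J. Fei:
\emph{Ramified convolution and monodromy bases for symmetrizable Kac-Moody algebras}.
arXiv:2610.29051.

\bibitem[Fe26b]{Fei2}
J. Fei:
\emph{Ramified quivers with potentials, monodromy characters, and cluster bases I}.
arXiv:2610.09868.

\bibitem[FWZ17]{FWZ}
S. Fomin, L. Williams, A. Zelevinsky:
\emph{Introduction to cluster algebras. Chapters 4--5}.
arXiv:1707.07190.

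\bibitem[GLS17]{GLS1}
C. Geiss, B. Leclerc, J. Schröer:
\emph{Quivers with relations for symmetrizable Cartan matrices I: Foundations}.
Invent. Math. \textbf{209} (2017), 61--158.

\bibitem[GLS18a]{GLS2}
C. Geiss, B. Leclerc, J. Schröer:
\emph{Quivers with relations for symmetrizable Cartan matrices II: Change of symmetrizer}.
Int. Math. Res. Not. 2018, no. 9, 2866--2898.

\bibitem[GLS16]{GLS3}
C. Geiss, B. Leclerc, J. Schröer:
\emph{Quivers with relations for symmetrizable Cartan matrices III: Convolution algebras}.
Represent. Theory \textbf{20} (2016), 375--413.

\bibitem[GLS18b]{GLS4}
C. Geiss, B. Leclerc, J. Schröer:
\emph{Quivers with relations for symmetrizable Cartan matrices IV: Crystal graphs and semicanonical functions}.
Selecta Math. \textbf{24} (2018), 3283--3348.

\bibitem[GLS18c]{GLS5}
C. Geiss, B. Leclerc, J. Schröer:
\emph{Quivers with relations for symmetrizable Cartan matrices V: Caldero-Chapoton formulas}.
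Proc. London Math. Soc. \textbf{117} (2018), 125--148.

\bibitem[GLS20]{GLS6}
C. Geiss, B. Leclerc, J. Schröer:
\emph{Rigid modules and Schur roots}.
Math. Z. \textbf{295} (2020), 1245--1277.

\bibitem[HR82]{HR}
D. Happel, C.M. Ringel:
\emph{Tilted algebras}.
Trans. Amer. Math. Soc. \textbf{274} (1982), 399--443.

\bibitem[He22]{Hen}
L. Hennecart:
\emph{Geometric realisations of the unipotent enveloping algebra of a quiver}.
arXiv:2209.06552.

\bibitem[HJV26]{HJV}
V. Hoskins, J. Jackson, T. Vernet:
\emph{Nilpotent quiver varieties with multiplicities and symmetrisable crystals}.
arXiv:2607.17301.

\bibitem[KSa97]{KSa}
M. Kashiwara, Y. Saito:
\emph{Geometric construction of crystal bases}.
Duke Math. J. \textbf{89} (1997), 9--36.

\bibitem[KSc90]{KSch}
M. Kashiwara, P. Schapira:
\emph{Sheaves on manifolds}.
Grundlehren Math. Wiss. 292, Springer (1990).

\bibitem[Kü17]{Kue}
J. Külshammer:
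\emph{Pro-species of algebras I: Basic properties}.
Algebr. Represent. Theory \textbf{20} (2017), 1215--1238.

\bibitem[Lu91]{Lu1}
G. Lusztig:
\emph{Quivers, perverse sheaves, and quantized enveloping algebras}.
J. Amer. Math. Soc. \textbf{4} (1991), 365--421.

\bibitem[Lu00]{Lu2}
G. Lusztig:
\emph{Semicanonical bases arising from enveloping algebras}.
Adv. Math. \textbf{151} (2000), 129--139.

\bibitem[Ma74]{MacP}
R. MacPherson:
\emph{Chern classes for singular algebraic varieties}.
Ann. of Math. \textbf{100} (1974), 423--432.

\bibitem[Mo22]{Mou}
L. Mou:
\emph{Locally free Caldero-Chapoton functions via reflections}.
arXiv:2206.02289.

\bibitem[MS24]{MS}
L. Mou, X. Su:
\emph{Generic bases of skew-symmetrizable affine type cluster algebras}.
arXiv:2409.03954.

\bibitem[NZ12]{NZ}
T. Nakanishi, A. Zelevinsky:
\emph{On tropical dualities in cluster algebras}.
Contemp. Math. \textbf{565} (2012), 217--226.

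\bibitem[NT18]{NT}
V. Nandakumar, P. Tingley:
\emph{Quiver varieties and crystals in symmetrizable type via modulated graphs}.
Math. Res. Lett. \textbf{25} (2018), 159--180.

\bibitem[Ru15]{Ru}
D. Rupel:
\emph{Quantum cluster characters for valued quivers}.
Trans. Amer. Math. Soc. \textbf{367} (2015), 7061--7102.

\bibitem[Sc]{Sc}
A. Schofield:
\emph{Quivers and Kac-Moody Lie algebras}.
Unpublished manuscript.

\bibitem[ST13]{ST}
D. Speyer, H. Thomas:
\emph{Acyclic cluster algebras revisited}.
In: Algebras, quivers and representations, Abel Symp. 8, Springer (2013), 275--298.

\bibitem[TW16]{TW}
P. Tingley, B. Webster:
\emph{Mirković-Vilonen polytopes and Khovanov-Lauda-Rouquier algebras}.
Compos. Math. \textbf{152} (2016), 1648--1696.

\end{thebibliography}
\end{document}
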